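\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\innp}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\argmin}{argmin}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
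\newtheorem{example}[theorem]{Example}

\title{Frank-Wolfe on Generalized Self-concordant Functions\\ with Curvature Measured at the Optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frank-Wolfe methods minimize generalized self-concordant functions at a $\cO(1/t)$ rate. The known constants involve the largest Hessian eigenvalue on the initial sublevel set, which can be exponential in the initial primal gap $h_0$. We replace this quantity by the diameter $R$ of the feasible region in the local norm at the optimum: in the leading term for every order $\nu\ge2$, and in the entire bound for $\nu\in[2,3]$. The algorithm has no parameters, uses no second-order information, and calls each oracle at most once per iteration. On standard self-concordant functions it reaches Frank-Wolfe gap $\eps$ in $\cO(R^2(h_0+1/\eps))$ iterations. We prove that this is optimal among all methods that step towards vertices, and that non-increasing step sizes such as $2/(t+2)$ can require $\ee^{\Omega(h_0)}$ steps. The main tool is a global comparison of Hessians that is polynomial in the symmetrized Bregman divergence.
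\end{abstract}

\section{Introduction}

Many estimation and design problems take the form
\begin{equation}\label{prob}
\min_{x\in\cx} f(x),
\end{equation}
with $\cx\subseteq\rr^n$ compact and convex and $f:\rr^n\to\rr\cup\{+\infty\}$ generalized self-concordant with parameters $(M,\nu)$. The Frank-Wolfe (FW) algorithm \cite{FW56} is attractive here because it accesses $\cx$ only through linear minimization. Its classical analysis does not apply, since $f$ may have unbounded curvature and may be infinite on part of $\cx$. The usual remedy is to enforce monotonicity and to bound the curvature on the initial sublevel set. That bound is set by the worst point of the sublevel set and is then charged at every iteration. This paper shows that the curvature at the optimum is enough.

\subsection{Related work}

Self-concordance is due to Nesterov and Nemirovskii \cite{NN94}. Bach \cite{Bach10} introduced a variant that covers the logistic loss, and Sun and Tran-Dinh \cite{STD19} placed both in one family. Write $D$ for the Euclidean diameter of $\cx$, $h_0$ for the initial primal gap, and $L$ for the largest Hessian eigenvalue on the initial sublevel set.

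Dvurechensky et al.\ \cite{D20,D23} proved $\cO(1/\eps)$ iteration bounds for FW with second-order or backtracking step sizes, with leading term $LD^2/\eps$. Backtracking bounds can also be written in terms of averaged local smoothness estimates \cite{P20,D20}, but the a priori bound on these estimates is again of order $L$. Our starting point is the work of Carderera, Besan\c{c}on and Pokutta \cite{CBP}. Their Monotonic Frank-Wolfe algorithm (\texttt{M-FW}) tries the step size $2/(t+2)$ and stays put if the trial point leaves the domain or increases $f$. Their main theorem gives, for fixed $\nu\ge2$, a complexity of
\begin{equation}\label{eq:cbp}
\cO\left(\big(1+MDL^{\nu/2-1}\big)\,\frac{\max\{h_0,LD^2\}}{\eps}\right).
\end{equation}

Zhao and Freund \cite{ZF23} obtained an affine-invariant bound free of $L$ for logarithmically homogeneous barriers. It rests on an inequality that bounds the local norm of the FW direction by the FW gap plus the barrier parameter, valid when the feasible region is mapped into the cone of the barrier. We follow their strategy of controlling curvature by the gap. To our knowledge, no inequality of this kind, and no FW bound polynomial in $h_0$ and the curvature at the optimum, was available for general self-concordant functions.

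Other approaches run FW inside a Newton method \cite{LCT22,TT26}, or assume $(L_0,L_1)$-smoothness \cite{VS25} or affine-invariant growth conditions on an objective that is finite on all of $\cx$ \cite{Pena23,Zhao26}. For Lipschitz gradients, \cite{GSH26} gives an adaptive FW method with one function evaluation per iteration.

\subsection{Contribution}

Let $R$ be the diameter of $\cx$ in the seminorm induced by $\nabla^2f(x^*)$, where $x^*$ is a minimizer. This quantity is affine-invariant, does not depend on the starting point, and satisfies $R^2\le LD^2$. Table~\ref{tab} collects the resulting bounds.

\paragraph{Rates governed by the Hessian at the optimum}
We give a parameter-free algorithm, \texttt{T-FW}, with the same oracles and the same cost per iteration as \texttt{M-FW}. For every $\nu\ge2$ the leading term of its complexity is $R^2/\eps$ times an absolute constant, in both primal and FW gap (Theorem~\ref{th:all}). For $\nu\in[2,3]$, the range treated in \cite{D23}, $L$ disappears altogether (Theorem~\ref{th:main}, our main result). The proof rests on a comparison of the Hessians at two arbitrary points (Proposition~\ref{prop:hess}).

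\paragraph{Sharper bounds in special cases}
Without any change, the algorithm converges linearly when the optimum is interior. On logarithmically homogeneous barriers with a linear term it improves the bound of \cite{ZF23}, and it does so without Hessians.

\paragraph{Matching lower bound}
For standard self-concordant functions our bound is $\cO(R^2(h_0+1/\eps))$. No choice of vertices and step sizes improves it by more than an absolute constant (Theorem~\ref{th:lower}). On the same instances $LD^2\ge\ee^{h_0}R^2$, and \texttt{M-FW} takes $\ee^{\Omega(h_0)}$ steps. The exponential size of \eqref{eq:cbp} therefore cannot be removed by a better analysis of \texttt{M-FW}.

\begin{table}[H]\centering\footnotesize
\begin{tabular}{lllc}
\toprule
\textbf{Class} & \textbf{Order of the bound} & \textbf{Reference} & \textbf{Free of $L$?}\\
\midrule
$\nu\ge2$ & $(1+K_0)\max\{h_0,LD^2\}/\eps$ & \cite{CBP} & no\\
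$\nu\in[2,3]$ & $LD^2/\eps+\tilde{\cO}(1+K_0)$ & \cite{D20,D23} & no\\
Log-homogeneous & $\Theta^2/\eps+(h_0+\Theta)\ln h_0$ & \cite{ZF23} & yes\\
\midrule
$\nu\ge2$ & $R^2/\eps+(1+K_0^2)\ell$ & Theorem~\ref{th:all} & leading term\\
$\nu=2$ & $R^2/\eps+(1+M^2D^2)\ell$ & Theorem~\ref{th:main} & yes\\
$\nu\in(2,3]$ & $R^2/\eps+\ell+(1+K_*^2)(K_*^2h_0/R^2)^{\frac{\nu-2}{4-\nu}}$ & Theorem~\ref{th:main} & yes\\
Standard, $R\ge1$ & $R^2(h_0+1/\eps)$, tight & Corollary~\ref{cor:sc}, Theorem~\ref{th:lower} & yes\\
Log-homogeneous & $R^2/\eps+\Theta R+h_0+\ell$, with $R\le2\Theta$ & Theorem~\ref{th:lh} & yes\\
\bottomrule
\end{tabular}
\caption{Linear minimizations needed for accuracy $\eps\le\min\{1,h_0\}$, for fixed $\nu$. The constants $K_0$, $K_*$ and the logarithm $\ell$ are defined in \eqref{eq:constants}, and $\Theta$ in Section~\ref{sec:lh}. The notation $\tilde{\cO}$ hides a logarithmic factor.}\label{tab}
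\end{table}

\subsection{Preliminaries and Notation}

We write $\norm{\cdot}$ for the Euclidean norm, $\norm{u}_x=\innp{\nabla^2f(x)u,u}^{1/2}$ for the local seminorm, and $\Delta_k$ for the probability simplex in $\rr^k$.

\begin{definition}[\cite{STD19}]
Let $M>0$, $\nu\ge2$ and $\alpha=\nu-2$. Let $f$ be closed, convex, and $C^3$ on its domain, which is open. Put $\kappa_x(u)=M\norm{u}_x^{\alpha}\norm{u}^{1-\alpha}$, with $\kappa_x(0)=0$ and $0^0=1$. We call $f$ \emph{$(M,\nu)$ generalized self-concordant} if
\begin{equation}\label{eq:gsc}
|\mathrm{D}^3f(x)[u,w,w]|\le\kappa_x(u)\norm{w}_x^2\qquad\text{for all }x\in\dom f,\ u,w\in\rr^n.
\end{equation}
\end{definition}

The case $(M,\nu)=(2,3)$ is \emph{standard} self-concordance \cite[Appendix~1]{NN94}. Note that $\kappa_x(\gamma u)=|\gamma|\kappa_x(u)$. Throughout, $f$ satisfies this definition and $x_0\in\cx\cap\dom f$ is given. The Hessian may be singular.

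The sublevel set $\cl_0=\{x\in\cx: f(x)\le f(x_0)\}$ is compact and convex, and we fix a minimizer $x^*\in\cl_0$. The primal gap is $h(x)=f(x)-f(x^*)$ and the FW gap is $g(x)=\max_{v\in\cx}\innp{\nabla f(x),x-v}$. We abbreviate $h_t=h(x_t)$ and $g_t=g(x_t)$, and set
\[
L=\max_{x\in\cl_0}\lambda_{\max}(\nabla^2f(x)),\qquad R=\max_{u,v\in\cx}\norm{u-v}_{x^*}.
\]
Our upper bounds remain valid, with the same proofs, if $R$ is replaced by a larger number, so we take $D,R>0$. For an accuracy $\eps\in(0,g_0)$ let $\bar h=\max\{h_0,\eps\}$ and $m=\max\{1,\alpha\}$, and define
\begin{equation}\label{eq:constants}
K_0=mMDL^{\alpha/2},\qquad K_*=MD^{1-\alpha}R^{\alpha},\qquad \ell=1+\ln(\bar h/\eps).
\end{equation}

The Bregman divergence is $B(y,x)=f(y)-f(x)-\innp{\nabla f(x),y-x}$. Its symmetrization is
\[
S(x,y)=B(x,y)+B(y,x)=\innp{\nabla f(x)-\nabla f(y),x-y}=\int_0^1\norm{y-x}^2_{x+\tau(y-x)}\,d\tau.
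\]
Optimality gives $\innp{\nabla f(x^*),x-x^*}\ge0$ on $\cx$. Hence, for $x\in\cl_0$,
\begin{equation}\label{eq:gaps}
B(x,x^*)\le h(x)\le g(x),\qquad S(x,x^*)\le g(x).
\end{equation}

We use the four oracles of \cite{CBP}. They test membership in $\dom f$ (DO), evaluate $f$ (ZOO), evaluate $\nabla f$ (FOO), and minimize a linear function over $\cx$ (LMO).

\section{Frank-Wolfe Convergence Guarantees}

Algorithm~\ref{alg} keeps the structure of \texttt{M-FW}: it makes one trial per iteration and either accepts it or stays put. The difference lies in the trial step. The algorithm maintains a target $\delta_t$ for the decrease of the linearized objective, doubles it after a success, and halves it after a failure.

\begin{algorithm}[H]
\caption{Target Frank-Wolfe (\texttt{T-FW})}\label{alg}
\footnotesize
\begin{algorithmic}[1]
\Require Point $x_0\in\cx\cap\dom f$
\State $\delta_0\gets g(x_0)$
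\For{$t=0,1,\dots$}
\State $v_t\gets\argmin_{v\in\cx}\innp{\nabla f(x_t),v}$, \ $g_t\gets\innp{\nabla f(x_t),x_t-v_t}$ \Comment{reused after a rejection}
\State \textbf{stop} if $g_t=0$
\State $\sigma_t\gets\min\{\delta_t,g_t\}$, \ $\gamma_t\gets\sigma_t/g_t$, \ $y_t\gets x_t+\gamma_t(v_t-x_t)$
\If{$y_t\in\dom f$ \textbf{and} $f(y_t)\le f(x_t)-\sigma_t/2$}
\State $x_{t+1}\gets y_t$, \ $\delta_{t+1}\gets2\sigma_t$ \Comment{accept}
\Else
\State $x_{t+1}\gets x_t$, \ $\delta_{t+1}\gets\sigma_t/2$ \Comment{reject}
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The ingredients are familiar. The test is Armijo's \cite{Armijo}, adjustable targets appear in level methods \cite{GK99} and lazy FW \cite{BPZ17}, and rejections will be charged to acceptances as in \cite{Nes13}. We adapt the target, and not a smoothness estimate, because the target that is guaranteed to be accepted turns out to be a monotone function of the FW gap.

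Let $T$ be the first index with $g_T\le\eps$, and let $N$ be the number of trials accepted before it. All iterates lie in $\cl_0$, and $h_t\le\eps$ for every $t\ge T$. Reaching $x_T$ and certifying its gap takes $N+1$ calls to the FOO and LMO, and at most $T+1$ calls to the ZOO and DO.

We begin with a simplified form of the local estimates in \cite[Propositions~7 and~10]{STD19}.

\begin{lemma}\label{lem:local}
Let $x\in\dom f$ and $u\in\rr^n$.
\begin{enumerate}
\item[(i)] If $m\kappa_x(u)\le1$, then $x+u\in\dom f$ and $B(x+u,x)\le\norm{u}_x^2$.
\item[(ii)] If $x+u\in\dom f$, then $B(x+u,x)\ge\norm{u}_x^2/(2+\kappa_x(u))$.
\end{enumerate}
\begin{proof}
Assume $u\ne0$. Put $\kappa=\kappa_x(u)$ and $q(\tau)=\norm{u}^2_{x+\tau u}$ on the interval $I=\{\tau\in[0,1]:x+\tau u\in\dom f\}$. By \eqref{eq:gsc}, $|q'|\le M\norm{u}^{1-\alpha}q^{1+\alpha/2}$. The right side is locally Lipschitz in $q\ge0$, so comparison with the corresponding differential equations gives
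\begin{equation}\label{eq:ode}
q(0)\,(1+\alpha\kappa\tau/2)^{-2/\alpha}\le q(\tau)\le q(0)\,(1-\alpha\kappa\tau/2)^{-2/\alpha}.
\end{equation}
The upper bound requires $\alpha\kappa\tau<2$, and for $\alpha=0$ the two factors are $\ee^{\mp\kappa\tau}$. The lower bound is at least $q(0)\ee^{-\kappa\tau}$. If $m\kappa\le1$, the upper bound is at most $q(0)(1-\tau/2)^{-2}$; for $0<\alpha<1$ this uses Bernoulli's inequality.

In case (i), $f$ is therefore bounded along $I$. Since $f$ is closed and its domain is open, $I=[0,1]$. Now $B(x+u,x)=\int_0^1(1-\tau)q(\tau)\,d\tau$, and (i) follows from $1-\tau\le(1-\tau/2)^2$. For (ii), use $\int_0^1(1-\tau)\ee^{-\kappa\tau}d\tau\ge1/(2+\kappa)$, which for $\kappa>0$ is equivalent to $\tanh(\kappa/2)\le\kappa/2$.
\end{proof}
\end{lemma}

The next lemma reduces every convergence proof to a bound on the curvature in terms of the gap. Call $\Lambda:(0,\infty)\to[1,\infty)$ \emph{admissible} if $\Psi(s)=s/\Lambda(s)$ is non-decreasing and
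\begin{equation}\label{eq:adm}
\Lambda(g(x))\ge\max\left\{m\kappa_x(v-x),\ \frac{2\norm{v-x}_x^2}{g(x)}\right\}\qquad\text{for all }v\in\cx\text{ and }x\in\cl_0\text{ with }g(x)>0.
\end{equation}

\begin{lemma}\label{lem:count}
Let $\Lambda$ be admissible, and let $\chi$ be a non-decreasing function with $g(x)\ge\chi(h(x))$ on $\cl_0$. Then
\begin{equation}\label{eq:count}
N\le4\int_0^{h_0}\frac{ds}{\Psi(\max\{\chi(s),\eps\})},\qquad T\le2N+\log_2\frac{g_0\Lambda(\eps)}{\eps}.
\end{equation}
In particular, if $\bar N\ge4\Lambda(\eps)+4\int_\eps^{\bar h}\Lambda(s)\,ds/s$, then
\begin{equation}\label{eq:guarantee}
N\le\bar N\qquad\text{and}\qquad T\le3\bar N+\log_2(g_0/\eps).
\end{equation}
\begin{proof}
Suppose $\sigma_t\le\Psi(g_t)$, that is, $\gamma_t\le1/\Lambda(g_t)$. By \eqref{eq:adm} and Lemma~\ref{lem:local}(i), $y_t\in\dom f$ and
\[
f(y_t)\le f(x_t)-\gamma_tg_t+\gamma_t^2\norm{v_t-x_t}_{x_t}^2\le f(x_t)-\sigma_t/2.
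\]
So a trial can be rejected only if $\sigma_t>\Psi(g_t)$.

The numbers $\eps_t=\max\{\chi(h_t),\eps\}$ are non-increasing, and $\eps_t\le g_t$ for $t<T$. We claim that
\begin{equation}\label{eq:inv}
\sigma_t\ge\Psi(\eps_t)/2\qquad\text{for }t<T.
\end{equation}
Since $g_t\ge\Psi(g_t)\ge\Psi(\eps_t)$, it suffices to check $\delta_t\ge\Psi(\eps_t)/2$, which holds for $\delta_0=g_0$. After an acceptance, induction gives $\delta_{t+1}=2\sigma_t\ge\Psi(\eps_t)\ge\Psi(\eps_{t+1})$. After a rejection, $\delta_{t+1}=\sigma_t/2>\Psi(g_t)/2\ge\Psi(\eps_{t+1})/2$. This proves \eqref{eq:inv}.

An accepted trial thus has $h_t-h_{t+1}\ge\Psi(\eps_t)/4$. By monotonicity of $\Psi$ and $\chi$,
\[
1\le4\int_{h_{t+1}}^{h_t}\frac{ds}{\Psi(\max\{\chi(s),\eps\})},
\]
and summing gives the bound on $N$. If $N_t$ acceptances and $J_t$ rejections precede iteration $t<T$, then $\Psi(\eps)/2\le\sigma_t\le g_02^{N_t-J_t}$. Hence $T$ is finite. Iteration $T-1$ is an acceptance, so $N_{T-1}=N-1$ and $J_{T-1}=T-N$, which gives the bound on $T$. For \eqref{eq:guarantee}, take $\chi(s)=s$ and note that $\log_2\Lambda(\eps)\le\bar N$.
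\end{proof}
\end{lemma}

To find admissible functions, we follow the local norm of a fixed vector along a segment.

\begin{lemma}\label{lem:transport}
Let $x,y\in\dom f$, $z_\tau=x+\tau(y-x)$ and $u\in\rr^n$. Wherever $\norm{u}_{z_\tau}>0$,
\[
\left|\frac{d}{d\tau}\norm{u}_{z_\tau}\right|\le\frac12\kappa_{z_\tau}(u)\norm{y-x}_{z_\tau}.
\]
Moreover, $\int_0^s\norm{y-x}_{z_\tau}d\tau\le\sqrt{s\,S(x,y)}$ for $s\in[0,1]$.
\begin{proof}
By \eqref{eq:gsc}, the symmetric bilinear form $\mathrm{D}^3f(z)[u,\cdot,\cdot]$ lies between $\pm\kappa_z(u)\nabla^2f(z)$. Polarization and rescaling give $|\mathrm{D}^3f(z)[u,u,w]|\le\kappa_z(u)\norm{u}_z\norm{w}_z$. For $z=z_\tau$ and $w=y-x$, the left side is the absolute value of the derivative of $\norm{u}^2_{z_\tau}$, which proves the first claim. The second is the Cauchy--Schwarz inequality.
\end{proof}
\end{lemma}

This is already enough to remove $L$ from the leading term.

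\begin{theorem}\label{th:all}
For every $\nu\ge2$, Algorithm~\ref{alg} satisfies \eqref{eq:guarantee} with
\[
\bar N=\min\left\{\frac{32R^2}{\eps}+4(1+K_0^2)\ell,\ \ \frac{16LD^2}{\eps}+4(1+K_0)\ell\right\}.
\]
\begin{proof}
Let $x\in\cl_0$, $v\in\cx$ and $u=v-x$. For every $z\in\cl_0$ we have $\norm{u}_z\le\sqrt L\norm{u}$, and so $m\kappa_z(u)\le K_0$. The segment $[x,x^*]$ lies in $\cl_0$, so Lemma~\ref{lem:transport} and \eqref{eq:gaps} give
\[
\norm{u}_x\le R+\tfrac12K_0\sqrt{g(x)}.
\]
Thus $\Lambda(s)=1+K_0^2+4R^2/s$ is admissible. So is $\Lambda(s)=1+K_0+2LD^2/s$. It remains to apply Lemma~\ref{lem:count} with
\begin{equation}\label{eq:integral}
\Lambda(\eps)+\int_\eps^{\bar h}\frac{\Lambda(s)}{s}\,ds\le a\ell+\frac{2b}{\eps}\qquad\text{for }\Lambda(s)=a+\frac bs.
\end{equation}
\end{proof}
\end{theorem}

For $\eps\le h_0$ we have $\ell\le h_0/\eps$, so the second expression is never of larger order than \eqref{eq:cbp}. However, $K_0$ still contains $L$ when $\nu>2$. Lemma~\ref{lem:transport} alone does not remove it: for $\nu=3$, integrating it gives only $\norm{u}_x\le\norm{u}_y\exp(M\sqrt{S(x,y)}/2)$.

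The next proposition replaces this exponential by a polynomial. Convexity carries a shrunken copy of the segment on which $f$ is controlled around $y$ to a point $z$ close to $x$. This bounds the curvature at $z$, and Lemma~\ref{lem:transport} is needed only between $z$ and $x$.

\begin{proposition}[Hessian comparison]\label{prop:hess}
Let $\nu\in[2,3]$, $x,y\in\dom f$ and $u\in\rr^n$. Let $\rho,K>0$ satisfy $\norm{u}_y\le\rho$ and $M\norm{u}^{1-\alpha}\rho^\alpha\le K$. Then
\[
\norm{u}_x\le2\sqrt{\ee}\,\rho\left(1+\frac{K^2}{\rho^2}S(x,y)\right)^{\frac1{4-\nu}}.
\]
\begin{proof}
Here $\alpha\in[0,1]$ and $m=1$. With $z_\tau=x+\tau(y-x)$, define
\[
P=\left(1+\frac{K^2}{\rho^2}S(x,y)\right)^{\frac1{2-\alpha}}\ge1,\qquad s=P^{-\alpha}\in(0,1],\qquad \xi(\tau)=\frac{\norm{u}_{z_\tau}}{\rho P}.
\]
We must show $\xi(0)\le2\sqrt\ee$. The assumption on $K$ gives
\begin{equation}\label{eq:kappa}
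\kappa_z(u)\le K\left(\norm{u}_z/\rho\right)^\alpha\qquad\text{for all }z\in\dom f.
\end{equation}

\textbf{Step 1: $\xi(s)\le2$.} Let $w=u/K$. Then $\kappa_y(w)\le1$, so Lemma~\ref{lem:local}(i) gives $y\pm w\in\dom f$ and $B(y\pm w,y)\le\rho^2/K^2$. The function $\phi=B(\cdot,x)$ is convex and non-negative, vanishes at $x$, and differs from $f$ by an affine function. Since $\phi(y)\le S(x,y)$,
\[
\phi(y+w)+\phi(y-w)=2\phi(y)+B(y+w,y)+B(y-w,y)\le\frac{2\rho^2}{K^2}P^{2-\alpha}.
\]
Put $z=z_s$. The points $z\pm sw=(1-s)x+s(y\pm w)$ lie in $\dom f$, and $\phi(z\pm sw)\le s\,\phi(y\pm w)$ by convexity. As $\phi(z)\ge0$, we obtain
\begin{equation}\label{eq:second}
B(z+sw,z)+B(z-sw,z)=\phi(z+sw)+\phi(z-sw)-2\phi(z)\le\frac{2s\rho^2}{K^2}P^{2-\alpha}.
\end{equation}
On the other hand, the choice of $s$ and \eqref{eq:kappa} give
\[
\norm{sw}_z^2=\frac{s\rho^2}{K^2}P^{2-\alpha}\,\xi(s)^2,\qquad\kappa_z(sw)\le s\,(P\xi(s))^\alpha=\xi(s)^\alpha.
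\]
Applying Lemma~\ref{lem:local}(ii) to both terms on the left of \eqref{eq:second} yields $\xi(s)^2\le2+\xi(s)^\alpha$. Since $\alpha\le1$, this forces $\xi(s)\le2$.

\textbf{Step 2: from $z$ to $x$.} Assume $\xi(0)>2$, and let $s'\le s$ be the first point with $\xi(s')=2$. On $[0,s']$ we have $\xi^{\alpha-1}\le1$, so Lemma~\ref{lem:transport} and \eqref{eq:kappa} give
\[
|(\ln\xi)'(\tau)|\le\frac K{2\rho}P^{\alpha-1}\norm{y-x}_{z_\tau}.
\]
Integrating, and using $(K/\rho)\sqrt{S(x,y)}\le P^{1-\alpha/2}$,
\[
\ln\frac{\xi(0)}2\le\frac K{2\rho}P^{\alpha-1}\sqrt{s\,S(x,y)}\le\frac12P^{\alpha-1}P^{-\alpha/2}P^{1-\alpha/2}=\frac12.\qedhere
\]
\end{proof}
\end{proposition}

\begin{remark}
Since $4\ee<11$, the two ends of the range read
\[
\nabla^2f(x)\preceq11\big(\nabla^2f(y)+M^2S(x,y)I\big)\quad(\nu=2),\qquad
\nabla^2f(x)\preceq11\big(1+M^2S(x,y)\big)^2\,\nabla^2f(y)\quad(\nu=3).
\]
The exponent $1/(4-\nu)$ cannot be lowered, as shown by $\ee^t$ for $\nu=2$, by $t^{-q}$ for $\nu=2(q+3)/(q+2)$, and by $-\ln t$ for $\nu=3$. Shrinking a Dikin ellipsoid towards another point is a classical device. It yields Hessian comparisons for self-concordant \emph{barriers} in terms of the barrier parameter and the Minkowski function \cite[Section~2.3]{NN94}, whereas no barrier parameter is assumed here. For $\nu=2$, scalar estimates of a similar kind are used for logistic bandits \cite{AFC21}.
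\end{remark}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\nu\in[2,3]$ and $\beta=(\nu-2)/(4-\nu)\in[0,1]$. Then Algorithm~\ref{alg} satisfies \eqref{eq:guarantee} with
\[
\bar N=\frac{352R^2}{\eps}+4\ell+4(1+44K_*^2)\left(\frac{K_*^2\bar h}{R^2}\right)^{\beta}\min\left\{\ell,\frac1\beta\right\},
\]
where $1/0=+\infty$.
\begin{proof}
Let $x\in\cl_0$ with $g=g(x)>0$, let $v\in\cx$, and put $u=v-x$ and $G=K_*^2g/R^2$. Proposition~\ref{prop:hess} applies with $y=x^*$, $\rho=R$ and $K=K_*$. With \eqref{eq:gaps} it gives
\begin{equation}\label{eq:key}
\norm{v-x}_x\le2\sqrt\ee\,R\,(1+G)^{\frac1{4-\nu}}.
\end{equation}
Note that $2/(4-\nu)=1+\beta$, and set
\[
W=\frac{R^2}g(1+G)^{1+\beta}\le\frac{2R^2}g\big(1+G^{1+\beta}\big)=\frac{2R^2}g+2K_*^2G^\beta.
\]
By \eqref{eq:key}, $2\norm{u}_x^2/g\le22W$. By \eqref{eq:kappa} and \eqref{eq:key},
\[
\kappa_x(u)\le4K_*(1+G)^\beta\le(1+4K_*^2)(1+G)^\beta\le1+G^\beta+4W,
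\]
where the last step uses $K_*^2=GR^2/g$. Both quantities are at most $1+G^\beta+22W$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda(s)=1+\frac{44R^2}s+(1+44K_*^2)\left(\frac{K_*^2s}{R^2}\right)^\beta
\end{equation}
satisfies \eqref{eq:adm}. Since $\beta\le1$, the ratio $\Lambda(s)/s$ is non-increasing, so $\Lambda$ is admissible. Now apply Lemma~\ref{lem:count}. The first two terms of \eqref{eq:Lambda} are handled by \eqref{eq:integral}, and the third by
\[
\eps^\beta+\int_\eps^{\bar h}s^{\beta-1}ds\le\bar h^\beta\min\{\ell,1/\beta\}.\qedhere
\]
\end{proof}
\end{theorem}

For standard self-concordant functions, the term $\log_2(g_0/\eps)$ in \eqref{eq:guarantee} can be absorbed as well.

\begin{corollary}\label{cor:sc}
Let $f$ be standard self-concordant, $R\ge1$ and $\eps\le1$. Then Algorithm~\ref{alg} reaches FW gap at most $\eps$ after
\[
T=\cO\left(R^2\left(h_0+\frac1\eps\right)\right)
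\]
iterations, with an absolute implied constant.
\begin{proof}
Here $K_*=2R$ and $\beta=1$. Also $\bar h\le1+h_0$ and $\ell\le1+h_0+1/\eps$, so $\bar N$ in Theorem~\ref{th:main} has the stated order. It remains to show that
\begin{equation}\label{eq:g0}
g_0\le2R\,\ee^{h_0+3}(h_0+1).
\end{equation}
Let $\lambda(\tau)=\norm{x_0-x^*}_{x^*+\tau(x_0-x^*)}$. By \eqref{eq:gaps}, $\int_0^1(1-\tau)\lambda(\tau)^2d\tau\le h_0$. For $0\le p\le\tau$, the lower bound in \eqref{eq:ode} gives $\lambda(\tau-p)\ge\lambda(\tau)/(1+p\lambda(\tau))$. Hence
\[
h_0\ge\int_0^\tau p\,\lambda(\tau-p)^2dp\ge\ln(1+\tau\lambda(\tau))-1.
\]
So $\tau\lambda(\tau)\le1/\eta$, where $\eta=\ee^{-h_0-1}<1/2$. Using Cauchy--Schwarz on $[0,1-\eta]$ and this pointwise bound on $[1-\eta,1]$,
\[
\int_0^1\lambda(\tau)\,d\tau\le\sqrt{h_0\ln(1/\eta)}+2\le h_0+3.
\]
Since $\kappa_z(u)=2\norm{u}_z$, Lemma~\ref{lem:transport} now gives $\norm{v_0-x_0}_{x_0}\le R\,\ee^{h_0+3}$. For $\gamma=1/(2R\,\ee^{h_0+3})\le1$, Lemma~\ref{lem:local}(i) yields
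\[
f(x^*)\le f(x_0+\gamma(v_0-x_0))\le f(x_0)-\gamma g_0+1/4,
\]
which proves \eqref{eq:g0}.
\end{proof}
\end{corollary}

\begin{remark}
With exact line search, a FW step decreases $f$ by at least $\Psi(g_t)/2$ for every admissible $\Lambda$. All our bounds on $N$ therefore also hold for the classical FW algorithm with exact line search. The target rule achieves them with one function evaluation per iteration.
\end{remark}

\subsection{Improved convergence guarantees}

Algorithm~\ref{alg} knows neither $\Lambda$ nor $\chi$, so it benefits from any structure that improves one of them. We give one example of each.

\subsubsection{Optimum in the relative interior}

For this case, \cite{CBP} proves a linear rate for backtracking FW, following \cite{GM86}. That rate involves the ratio of the extreme Hessian eigenvalues over $\cl_0$. For standard self-concordant functions, the geometry at $x^*$ suffices.

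\begin{theorem}
Under the assumptions of Corollary~\ref{cor:sc}, suppose that for some $r>0$ the set $\cx$ contains every point $x$ of its affine hull with $\norm{x-x^*}_{x^*}\le r$. Then
\[
T=\cO\left(R^2(1+h_0)+\frac{R^2}{r^2}\ln\frac\ee\eps\right).
\]
\begin{proof}
Let $x\in\cl_0$ with $h=h(x)>0$, and put $d=\norm{x-x^*}_{x^*}$. We have $d>0$, since otherwise $\cx$ would contain a line. Lemma~\ref{lem:local}(ii) and \eqref{eq:gaps} give $d^2\le h(2+2d)$, so $d\le2h+\sqrt{2h}\le4\max\{h,\sqrt h\}$. The point $x^*-(r/d)(x-x^*)$ lies in $\cx$, and hence
\[
g(x)\ge\left(1+\frac rd\right)\innp{\nabla f(x),x-x^*}\ge\frac{rh}d\ge\frac r4\min\{1,\sqrt h\}.
\]
We may thus use $\chi(s)=\max\{s,(r/4)\min\{1,\sqrt s\}\}$ in Lemma~\ref{lem:count}. By \eqref{eq:Lambda}, $1/\Psi(s)=1/s+44R^2/s^2+4(1+176R^2)$. The first and last terms contribute $\cO(\ell+R^2h_0)$ to the integral in \eqref{eq:count}. The middle term contributes at most
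\[
44R^2\left(1+\int_0^1\frac{ds}{\max\{r^2s/16,\eps^2\}}\right)\le44R^2\left(1+\frac{16}{r^2}\left(1+\ln\max\left\{1,\frac{r^2}{16\eps^2}\right\}\right)\right).
\]
Since $r\le R$ and $\ln r\le r^2$, this gives the stated order for $N$. The bound on $T$ follows from \eqref{eq:count} and \eqref{eq:g0}.
\end{proof}
\end{theorem}

\subsubsection{Logarithmically homogeneous barriers}\label{sec:lh}

Let $f(x)=F(Ax)+\innp{c,x}$, where $F$ is a $\theta$-logarithmically homogeneous self-concordant barrier for a regular cone $\mathcal C$ and $A\cx\subseteq\mathcal C$. Then $f$ is standard self-concordant. Put $\Theta=\theta+\max_{u,v\in\cx}\innp{c,u-v}$. In this setting the bound of Zhao and Freund \cite{ZF23} is $\cO((h_0+\Theta)\ln h_0+\Theta^2/\eps)$. They also allow a non-smooth convex term in place of $\innp{c,x}$, which we do not consider.

\begin{theorem}\label{th:lh}
In this setting $R\le2\Theta$, and Algorithm~\ref{alg} satisfies \eqref{eq:guarantee} with
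\[
\bar N=\frac{768R^2}\eps+768\,\Theta R+28\bar h+4\ell.
\]
\begin{proof}
We first recall the inequality of \cite{ZF23}. By \cite[Section~2.3]{NN94}, $\theta\ge1$, and for $p$ in the interior of $\mathcal C$ and $q\in\mathcal C$,
\[
\nabla^2F(p)p=-\nabla F(p),\qquad\innp{\nabla F(p),p}=-\theta,\qquad\innp{\nabla^2F(p)q,q}^{1/2}\le-\innp{\nabla F(p),q}.
\]
For $x\in\cl_0$ and $v\in\cx$, set $\omega=-\innp{\nabla F(Ax),Av}\ge0$. Then $\omega-\theta+\innp{c,x-v}\le g(x)$, so $\omega\le g(x)+\Theta$. Consequently
\[
\norm{v-x}_x^2\le\omega^2-2\omega+\theta\le(g(x)+\Theta)^2,
\]
where the last inequality is checked at the endpoints $\omega=0$ and $\omega=g(x)+\Theta$. Taking $x=x^*$ gives $R\le2\Theta$.

Combining this with \eqref{eq:key}, we get $\norm{v-x}_x\le g(x)\,b(g(x))$ for the non-increasing function
\[
b(s)=\min\left\{1+\frac\Theta s,\ 16R+\frac{4R}s\right\}\le1+\frac{4R}s+\min\left\{\frac\Theta s,16R\right\}.
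\]
Since $\kappa_x(v-x)=2\norm{v-x}_x\le g(x)+\norm{v-x}_x^2/g(x)$, the function $\Lambda(s)=1+s+2s\,b(s)^2$ is admissible. Moreover,
\[
\frac{\Lambda(s)}s\le\frac1s+7+\frac{96R^2}{s^2}+6\min\left\{\frac\Theta s,16R\right\}^2,\qquad\int_0^\infty\min\left\{\frac\Theta s,16R\right\}^2ds=32\,\Theta R.
\]
Lemma~\ref{lem:count} gives the result.
\end{proof}
\end{theorem}

For $\eps\le1$ we always have $\bar N=\cO(h_0+\Theta^2/\eps)$. The gain over \cite{ZF23} is larger when $R\ll\Theta$.

\begin{example}[Portfolio selection]
Let $f(x)=-\sum_{i=1}^p\ln\innp{a_i,x}$ on $\cx=\Delta_n$, with $a_i\ge0$, so that $\Theta=p$. Put $w_{ij}=a_{ij}/\innp{a_i,x^*}$ and $\bar w=\max_{i,j}w_{ij}$. Optimality gives $\sum_iw_{ij}\le p$. Hence the $j$-th vertex is at squared local distance $\sum_i(w_{ij}-1)^2\le(1+\bar w)p$ from $x^*$, and $R^2\le4(1+\bar w)p$. If $\bar w$ is bounded, the leading term drops from $p^2/\eps$ to $p/\eps$. Zero returns are allowed, so the curvature on $\cx$ may still be unbounded.
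\end{example}

\section{Lower Bounds}

Let $\cx$ be a polytope. Call a sequence in $\cx\cap\dom f$ \emph{vertex-directed} if $x_{t+1}=x_t+\gamma_t(v_t-x_t)$, where $\gamma_t\in(0,1]$ and $v_t$ is a vertex of $\cx$. The vertices and step sizes may be chosen with full knowledge of the problem. After deleting the iterations that do not move, this covers FW with any step-size rule and an LMO that returns vertices. In particular, it covers Algorithm~\ref{alg}.

The $1/\eps$ term below comes from the sparsity argument of \cite{Jaggi13,Lan13}. The dependence on $h_0$ comes from a different obstruction: near the apex of a cone, only very short steps stay in the domain.

\begin{theorem}\label{th:lower}
Let $\bar R\ge5$, $H\ge2$ and $\eps\in(0,1]$. There are a standard self-concordant function $f$, a simplex $\cx$ and a point $x_0$, with $R\le\bar R$ and $h_0=H$, such that every vertex-directed sequence from $x_0$ with $h(x_J)\le\eps$ satisfies
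\[
J\ge\frac{\bar R^2}{330}\left(H+\frac1\eps\right).
\]
If its step sizes are non-increasing, then also $J\ge\ee^{(H-1)/2}-1$.
\begin{proof}
Let $\rho^2=\bar R^2/6>4$, $k=\lceil4\rho^2/\eps\rceil$ and $\zeta=\rho^2/k\le1/4$. On $\rr\times\rr^k$ take the standard barrier of the second-order cone,
\[
f(s,y)=-\ln(s^2-\norm{y}^2)\qquad\text{for }s>\norm{y}.
\]
Let $\cx$ be the convex hull of the origin and the points $(1,\rho\mathbf e_i)$, $i=1,\dots,k$. Every non-zero point of $\cx$ has the form $x=s(1,\rho p)$ with $s\in(0,1]$ and $p\in\Delta_k$. It lies in $\dom f$ exactly when $Q=\rho^2\norm{p}^2<1$. The minimizer $x^*$ has $s=1$ and $p=\bar p=(1/k,\dots,1/k)$, and
\begin{equation}\label{eq:hlower}
h(x)=2\ln\frac1s+\ln\frac{1-\zeta}{1-Q}\ge2\ln\frac1s+\rho^2\norm{p-\bar p}^2.
\end{equation}
Set $x_0=\eta x^*$ with $\eta=\ee^{-H/2}$, so that $h_0=H$. Direct differentiation gives
\[
\norm{(a,b)}_{x^*}^2=\frac{4(a-\rho\innp{\bar p,b})^2}{(1-\zeta)^2}+\frac{2(\norm{b}^2-a^2)}{1-\zeta}.
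\]
The edges of $\cx$ therefore have squared lengths $4\rho^2/(1-\zeta)$ and $4+2(\rho^2-1)/(1-\zeta)$. Both are at most $16\rho^2/3\le\bar R^2$, so $R\le\bar R$.

Write $x_t=s_t(1,\rho p_t)$ and $Q_t=\rho^2\norm{p_t}^2$. A step towards the origin decreases $s_t$ and leaves $p_t$ unchanged; for such a step put $\mu_t=0$. For a step towards $(1,\rho\mathbf e_i)$ put $\mu_t=\gamma_t/s_{t+1}$. Then $p_{t+1}=(1-\mu_t)p_t+\mu_t\mathbf e_i$. Since $p_t\ge0$, in both cases
\[
(1-\mu_t)s_{t+1}\le s_t,\qquad 1>Q_{t+1}\ge(1-\mu_t)^2Q_t+\rho^2\mu_t^2.
\]
It follows that $\mu_t<1/\rho<1/2$, and that
\begin{equation}\label{eq:steps}
\ln\frac{s_{t+1}}{s_t}\le2\mu_t,\qquad\rho^2\mu_t^2\le Q_{t+1}-Q_t+2\mu_t.
\end{equation}
By \eqref{eq:hlower}, $h(x_J)\le\eps$ implies $s_J\ge\ee^{-1/2}$.

\textbf{Dependence on $H$.} Let $\Sigma=\sum_{t<J}\mu_t$. Summing the first inequality in \eqref{eq:steps} gives $\Sigma\ge(H-1)/4\ge H/8\ge1/4$. Summing the second and using Cauchy--Schwarz gives
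\[
\frac{\rho^2\Sigma^2}J\le\rho^2\sum_{t<J}\mu_t^2\le1+2\Sigma\le6\Sigma.
\]
Hence $J\ge\rho^2H/48=\bar R^2H/288$.

\textbf{Dependence on $\eps$.} The point $x_J$ is a convex combination of $x_0$ and at most $J$ vertices. So $p_J=\omega\bar p+(1-\omega)p'$, where $p'\in\Delta_k$ has at most $J$ non-zero entries and $\omega\le\eta/s_J\le\ee^{-1/2}$. By \eqref{eq:hlower},
\[
\eps\ge\rho^2(1-\omega)^2\norm{p'-\bar p}^2\ge0.15\,\rho^2\left(\frac1J-\frac1k\right).
\]
As $1/k\le\eps/(4\rho^2)$, we get $J\ge\rho^2/(7\eps)=\bar R^2/(42\eps)$. Adding $288J\ge\bar R^2H$ and $42J\ge\bar R^2/\eps$ proves the first claim.

\textbf{Non-increasing step sizes.} The first step towards a non-zero vertex starts from $s_t\le\eta$ and has $\gamma_t=\mu_ts_{t+1}\le\mu_ts_t/(1-\mu_t)<\eta$. All later step sizes are then below $\eta$ as well, and a step raises $s_t$ by at most $\gamma_t$. Thus $\ee^{-1/2}\le s_J\le(J+1)\eta$, which is the second claim.
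\end{proof}
\end{theorem}

\begin{remark}
The accepted step sizes of \texttt{M-FW}, and of its halving variant with memory in \cite{CBP}, are non-increasing. With $\bar R=5$ and $\eps=1$, both methods therefore need $\ee^{\Omega(h_0)}$ LMO calls on a fixed problem in dimension $18$, while Algorithm~\ref{alg} needs $\cO(h_0)$ iterations. On all these instances $\nabla^2f(x_0)=\ee^{h_0}\nabla^2f(x^*)$, so $LD^2\ge\ee^{h_0}R^2$, and every bound with leading term $LD^2/\eps$ is exponential too. Finally, $f$ is a $2$-logarithmically homogeneous barrier, which shows that the assumption $A\cx\subseteq\mathcal C$ cannot be dropped from Theorem~\ref{th:lh}.
\end{remark}

\section*{Conclusion}

For generalized self-concordant functions of order $\nu\in[2,3]$, the FW gap and the Hessian at the optimum control the curvature at every iterate. A parameter-free step-size rule turns this into complexity bounds with no sublevel-set smoothness constant. In the standard self-concordant case, the bound $\cO(R^2(h_0+1/\eps))$ is optimal for vertex-directed methods.

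Three questions remain open. We have not shown that the burn-in term of Theorem~\ref{th:main} is optimal for $\nu<3$. For $\nu>3$, our burn-in term still depends on $L$. And the $R^2h_0$ lower bound does not cover away steps or fully corrective steps, which may allow a milder dependence on the starting point.

\end{document}
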